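# The chain rule and Lagrangian flows for BV fields in Wiener space, without assumptions on the divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trevisan proved that bounded solutions of the continuity equation in Wiener space are renormalized if the field belongs to $BV\cap L^p$, $p>1$, and has integrable divergence. We prove a chain rule for every BV field, with no $L^p$ condition and no condition on the divergence, which need not even be a measure. Vacuum and measure-valued sources are allowed. We deduce uniqueness of nonnegative bounded solutions, and uniqueness and strong stability of regular Lagrangian flows, for all BV fields. In particular, the Bianchini–Bonicatto renormalization theorem for nearly incompressible fields holds in infinite dimensions.

## 1. Introduction

### 1.1 Setting

We use the coordinate model of Wiener space: $X=\mathbb R^{\mathbb N}$, $\gamma$ is the product of standard Gaussians, and $H=\ell^2$. Any abstract Wiener space reduces to this one through the coordinates given by an orthonormal basis of $H$, as in [T, §3].

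Put $\Omega=(0,T)\times X$ and $\mathfrak m=dt\otimes\gamma$. A superscript $s$ denotes the singular part of a measure with respect to $\mathfrak m$. Matrices carry the Hilbert–Schmidt norm and $\mathbb R^2$ the maximum norm. We write $(\nabla b)_{ij}=\partial_jb^i$, and $\operatorname{div}b=\sum_i(\partial_ib^i-x_ib^i)$ for the Gaussian divergence. The standard Gaussian density on $\mathbb R^n$ is $G_n$.

A *test function* is a smooth function of $t$ and finitely many coordinates, bounded with all its derivatives and compactly supported in time. Let $\mathcal T_c=\bigcup_{d\ge1}C_c^\infty((0,T)\times\mathbb R^d)$.

Our only assumption on the field is the following.

> **(BV)** $b\in L^1(\mathfrak m;H)$, and there is a finite measure $Db=(D_jb^i)$ on $\Omega$, with values in the Hilbert–Schmidt matrices, such that
> $$\int\varphi\,dD_jb^i=-\int b^i(\partial_j\varphi-x_j\varphi)\,d\mathfrak m\qquad\text{for }\varphi\in C_c^\infty((0,T)\times\mathbb R^d),\ d\ge j.$$

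Every $b\in L^1((0,T);BV(X,\gamma;H))$ satisfies (BV). For $u\in L^\infty(\mathfrak m)$ define $\mathcal Du=\partial_tu+\operatorname{div}(bu)$ on test functions by
$$\langle\mathcal Du,\varphi\rangle=-\int u\,(\partial_t\varphi+b\cdot\nabla\varphi)\,d\mathfrak m .$$
A *bounded solution* is a $u\in L^\infty(\mathfrak m)$ with $\mathcal Du=0$. Whenever $\mathcal Du\in L^1(\mathfrak m)$, we use the weakly-$*$ continuous representative $(u_t)_{t\in[0,T]}$. The field is *nearly incompressible* if some bounded solution is bounded below by a positive constant.

### 1.2 Previous results

**In Wiener space**, Ambrosio and Figalli [AF] extended the DiPerna–Lions theory [DL] to Sobolev fields. Ambrosio and Trevisan [AT] developed a Sobolev theory in general metric measure spaces. These results allow unbounded solutions and use only the symmetric part of the derivative. They require this symmetric part and the divergence to be integrable functions.

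To my knowledge, the best result for BV fields in Wiener space is Trevisan's theorem [T]. It states that if $b\in L^1_t(BV\cap L^p)$ with $p>1$, and $\operatorname{div}b\in L^1(\mathfrak m)$, then every bounded solution satisfies
$$\mathcal D\beta(u)=(\beta(u)-u\beta'(u))\operatorname{div}b.\tag{1.1}$$

**In $\mathbb R^d$**, Ambrosio [A] treated BV fields with integrable divergence. Ambrosio, De Lellis and Malý [ADM] studied the chain rule when the divergence is singular. Bianchini and Bonicatto [BB] proved renormalization for nearly incompressible BV fields, settling Bressan's compactness conjecture [Br]. Recently Ambrosio, Bianchini, Renzi and Vitillaro [ABRV] obtained uniqueness of nonnegative bounded solutions from the construction of [BB], relaxing near incompressibility to a one-sided condition.

The BV arguments of [BB, ABRV] are Lagrangian and finite-dimensional. Infinite dimensions bring a further obstacle: the Hilbert–Schmidt norm does not control the trace, and the divergence of a BV field need not be a measure.

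### 1.3 New results

**Theorem 1 (chain rule).** *Assume (BV). Let $0\le\rho\in L^\infty(\mathfrak m)$ and let $v:\Omega\to[-1,1]$ be measurable. Suppose that*
$$\mathcal D\rho=\mu_1=f_1\mathfrak m+\mu_1^s,\qquad \mathcal D(\rho v)=\mu_2=f_2\mathfrak m+\mu_2^s$$
*are finite measures. Then for every $\beta\in C^1(\mathbb R)$, $\sigma=\mathcal D(\rho\beta(v))$ is a finite measure, and*
$$|\sigma|\le C\,\|\beta\|_{C^1([-1,1])}\,(|\mu_1|+|\mu_2|)\tag{1.2}$$
*as measures, with a universal constant $C$. On $\{\rho>0\}$, the absolutely continuous part of $\sigma$ has density*
$$(\beta(v)-v\beta'(v))f_1+\beta'(v)f_2.\tag{1.3}$$
*In particular, $\mathcal D\rho=\mathcal D(\rho v)=0$ implies $\mathcal D(\rho\beta(v))=0$.*

By rescaling, the theorem applies to every bounded $v$. The case $\rho=1$, $\mu_1^s=0$, $\mu_2=0$ is Trevisan's theorem without the $L^p$ hypothesis. If $\operatorname{div}b$ is only a measure, the case $\rho=1$ gives (1.1) up to a singular term bounded by a multiple of $|(\operatorname{div}b)^s|$.

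**Theorem 2 (uniqueness).** *Assume (BV), and let $u^1,u^2$ be bounded solutions. Then*
$$\|u^1_t-u^2_t\|_{L^1(\gamma)}=\|u^1_0-u^2_0\|_{L^1(\gamma)}\quad\text{for a.e. }t$$
*in each of the following cases:*

*(a) $u^1,u^2\ge0$;*

*(b) there is a bounded $\rho$ with $\operatorname{ess\,inf}\rho>0$ and $\mathcal D\rho\in L^1(\mathfrak m)$.*

Case (b) covers both nearly incompressible fields and fields with integrable divergence.

Let $\bar\rho\in L^\infty(\gamma)$ be a probability density. A *regular flow* of $b$ from $\bar\rho\gamma$, with compression constant $\Lambda$, is a Borel map $Y:X\to C([0,T];X)$ such that
$$Y_t(x)=x+\int_0^tb_\tau(Y_\tau(x))\,d\tau\quad\text{for all $t$, for $\bar\rho\gamma$-a.e. }x,$$
and $(Y_t)_\#(\bar\rho\gamma)\le\Lambda\gamma$ for all $t$.

**Theorem 3 (flows).** *Assume (BV).*

*(a) There is at most one regular flow from $\bar\rho\gamma$, up to null sets. It exists if and only if there is a nonnegative bounded solution with initial datum $\bar\rho$.*

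*(b) Let $b_n\to b$ in $L^1(\mathfrak m;H)$. Suppose the $b_n$ have regular flows $Y^n$ from $\bar\rho\gamma$ with a common compression constant. Then $b$ has a regular flow $Y$ from $\bar\rho\gamma$, and*
$$\int\sup_t|Y^n_t-Y_t|_H\,\bar\rho\,d\gamma\to0.$$

Part (b) is a Wiener-space form of Bressan's compactness statement. It needs only an upper bound on the densities, and no regularity of the $b_n$. Section 8 exhibits a nearly incompressible field satisfying (BV) such that $\operatorname{div}b_t$ is not a finite measure for a.e. $t$.

The results are claimed as new in infinite dimensions. The argument also gives a short Eulerian proof of the renormalization theorem of [BB] in $\mathbb R^d$. For this, apply Theorem 1 to $\chi\rho/G_d$ and $\tilde\chi b$, where $\chi,\tilde\chi$ are nonnegative cutoffs and $\tilde\chi=1$ on $\operatorname{supp}\chi$.

### 1.4 Method

There are two main ingredients.

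1. The Ornstein–Uhlenbeck commutator, taken with a mollified field, is a covariance. The Gaussian Poincaré inequality bounds it by $Db$ alone (§2).
2. Along one chosen direction we mollify $v$ in the *mass coordinate* of $\rho$ inside a small window (§4). This operation almost commutes with arbitrary motion in that direction, however compressive.

Both are used through one-homogeneous functionals of $(\rho,\rho v)$, so the divergence cancels exactly. Alberti's rank-one theorem then supplies the direction.

Several ideas come from earlier work. Homogeneous renormalization appears in [ABD], and anisotropic scaling in [Bo, A]. Mass coordinates are classical in one dimension. Treating the main part of $D^sb$ by one-dimensional dynamics is also the principle behind the cylinders of [BB]. The kernel (4.1) is a one-dimensional instance of Alberti's kernel optimization lemma, recalled in [T, §2.4].

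Throughout, $C$ denotes universal constants. In §§3–6 we assume the hypotheses of Theorem 1, normalize $\rho\le1$ and $\max_{[-1,1]}|\beta|+\max_{[-1,1]}|\beta'|\le1$, and write
$$U=(\rho,\rho v),\qquad \mu=(\mu_1,\mu_2),\qquad f=(f_1,f_2).$$

## 2. A commutator estimate without the divergence

In this section we work on $\mathbb R^n$. Scalar functions $u$ are smooth and bounded with their derivatives. Fields are smooth with bounded derivatives.

Let $z$ be a standard Gaussian vector, with expectation $\mathbb E$. For $0<\theta<\pi/2$ set
$$x_\theta=x\cos\theta+z\sin\theta,\qquad z_\theta=-x\sin\theta+z\cos\theta,\qquad Pu(x)=\mathbb E\,u(x_\theta).$$
Gaussian integration by parts and the identity $z=x_\theta\sin\theta+z_\theta\cos\theta$ give
$$\nabla Pu=\cot\theta\;\mathbb E[u(x_\theta)z],\qquad P\operatorname{div}F=\cot\theta\;\mathbb E[F(x_\theta)\cdot z_\theta].\tag{2.1}$$
Also $P\operatorname{div}F=\cos\theta\operatorname{div}PF$, by duality from $\nabla P=\cos\theta\,P\nabla$.

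For a function $A$ whose values are matrices with $n$ rows (column vectors included), put
$$\mathcal NA(x)=\mathbb E\big[\,|A(x_\theta)^{\mathsf T}z_\theta|+|A(x_\theta)|\,\big].$$
By (2.1),
$$|P\operatorname{div}(uF)|\le\theta^{-1}\|u\|_\infty\,\mathcal NF.\tag{2.2}$$
The map $(x,z)\mapsto(x_\theta,-z_\theta)$ is an involution preserving $\gamma\otimes\gamma$, and $\mathbb E|A^{\mathsf T}z|^2=|A|^2$. Hence, for $\psi\ge0$,
$$\int\psi\,\mathcal NA\,d\gamma=\int\mathbb E\big[\psi(x_\theta)(|A(x)^{\mathsf T}z|+|A(x)|)\big]d\gamma\le2\int(P\psi^2)^{1/2}|A|\,d\gamma.\tag{2.3}$$

We use the Maurey–Pisier inequality [P] for scalar or vector-valued $g$:
$$\mathbb E|g(z)-\mathbb Eg(z)|\le\tfrac\pi2\,\mathbb E|\nabla g(z)|.\tag{2.4}$$
It follows by differentiating $g(z\cos\alpha+\tilde z\sin\alpha)$ in $\alpha\in[0,\pi/2]$, with $\tilde z$ an independent copy of $z$. In particular,
$$\mathbb E|g(x_\theta)-Pg(x)|\le2\sin\theta\;P|\nabla g|(x).\tag{2.5}$$

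**Lemma 4.** *Let $\mathcal C(a,u)=\operatorname{div}(\cos\theta\,Pa\,Pu)-P\operatorname{div}(au)$. Then*
$$|\mathcal C(a,u)|\le4\|u\|_\infty\,\mathcal N\nabla a.\tag{2.6}$$
*For a linear field $a(x)=Ax$,*
$$\|\mathcal C(a,u)\|_{L^1(\gamma)}\le2|A|\big(\|u\|_{L^2(\gamma)}^2-\|Pu\|_{L^2(\gamma)}^2\big)^{1/2}.\tag{2.7}$$

*Proof.* Fix $x$ and let $g(z)=a(x_\theta)\cdot z_\theta-\cos\theta\,Pa(x)\cdot z$. By (2.1),
$$\mathcal C(a,u)=Pu\;P\operatorname{div}a+\cos\theta\,Pa\cdot\nabla Pu-P\operatorname{div}(au)=-\cot\theta\,\operatorname{Cov}\big(u(x_\theta),g(z)\big).$$
Moreover,
$$\nabla_zg=\sin\theta\,\nabla a(x_\theta)^{\mathsf T}z_\theta+\cos\theta\,\big(a(x_\theta)-Pa(x)\big).$$
By (2.5), $\mathbb E|\nabla_zg|\le2\sin\theta\,\mathcal N\nabla a$. Now (2.4) gives (2.6).

If $a=Ax$, then $\nabla_zg=\sin\theta\,(A^{\mathsf T}z_\theta+\cos\theta\,Az)$. The $L^2$ Gaussian Poincaré inequality gives $\int\operatorname{Var}g\,d\gamma(x)\le4|A|^2\sin^2\theta$. Cauchy–Schwarz gives (2.7). ∎

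## 3. Reduction to smooth finite-dimensional computations

### 3.1 Asymptotic bounds

Let $r_n\ge0$ be functions on $\Omega$, and let $\nu\ge0$ be a measure that is finite on each set $\{|x_1|\le N\}$. We write $r_n\preceq\nu$ if
$$\limsup_n\int\psi\,r_n\,d\mathfrak m\le\int\psi\,d\nu\qquad\text{for all }d\ge1,\ 0\le\psi\in C_c((0,T)\times\mathbb R^d).$$
Such bounds can be added, and multiplied by nonnegative continuous functions of $x_1$.

Let $\theta=\theta_n\to0$ and $\ell=\ell_n\to0$. Let $P$ and $\mathcal N$ act either on all space variables or on all except $x_1$. Put
$$\mathcal Ag(t,x)=\frac12\int_{-1}^1g(t,x_1+\ell\zeta,x_2,\dots)\,d\zeta.$$
If $r_n=|A_n|$ is bounded in $L^1(\mathfrak m)$ and $r_n\preceq\nu$, then
$$Pr_n\preceq\nu,\qquad\mathcal NA_n\preceq2\nu,\qquad\mathcal Ar_n\preceq\nu.\tag{3.1}$$
Indeed, move the operator onto $\psi$, using (2.3) for $\mathcal N$. The functions $P\psi$, $(P\psi^2)^{1/2}$ and $G_1^{-1}\mathcal A(G_1\psi)$ converge uniformly to $\psi$. The first two sequences in (3.1) are again bounded in $L^1$, so the third bound applies to them as well.

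We also use the following principle.

**(M)** Suppose $\tau(\varphi)=\int(a_0\partial_t\varphi+a\cdot\nabla\varphi+a_1\varphi)\,d\mathfrak m$ with integrable coefficients, and $|\tau(\varphi)|\le\int|\varphi|\,d\nu$ on $\mathcal T_c$, with $\nu$ finite. Then $\tau$ is a measure and $|\tau|\le\nu$. If $\tau$ is already known to be a finite measure, it suffices that $\nu$ be finite on the sets $\{|x_1|\le N\}$.

For the first statement, extend the inequality to all test functions by cutoff and apply Hahn–Banach in $L^1(\nu)$. The representing measure is unique, because test functions separate finite measures. For the second, argue in the same way with $\chi(x_1)\tau$ and $\chi(x_1)\nu$, where $\chi\ge0$ is a cutoff.

### 3.2 Approximation

Let $\Pi$ be the projection of $H$ that deletes the first coordinate.

**Lemma 5.** *There are smooth functions on $\mathbb R\times\mathbb R^n$, bounded with all derivatives, namely a field $b_n$, a pair of fields $e_n$, and $\mathbb R^2$-valued $U_n=(\rho_n,u_n)$ and $F_n$, with the following properties.*

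1. *$\partial_tU_n+\operatorname{div}(b_nU_n+e_n)=F_n$ for $1/n<t<T-1/n$.*
2. *$|u_n|\le\rho_n$ and $1/n\le\rho_n\le3$.*
3. *$U_n\to U$, $b_n\to b$ and $e_n\to0$ in $L^1(\mathfrak m)$.*
4. *For $B\in\{I,\Pi\}$ and every constant matrix $A$ with finitely many nonzero entries,*
$$|F_n-f|\preceq|\mu^s|,\qquad|B\nabla b_n-A|\preceq|B\,Db-A\mathfrak m|,$$
*and these sequences are bounded in $L^1(\mathfrak m)$.*

*Proof.* Let $E_n$ be conditional expectation given $(t,x_1,\dots,x_n)$, and let $\pi_n$ project $H$ onto $\mathbb R^n$. For a finite measure $\nu$ on $\Omega$, let $\nu^{(n)}$ be its marginal on $(0,T)\times\mathbb R^n$. Extend all data by zero outside $(0,T)$.

Choose $\chi_n\in C_c^\infty(\mathbb R^n;[0,1])$ with $|\nabla\chi_n|\le1/n$ and $\int(1-\chi_n)\,d\gamma\le1/n$. Let $\eta_n\ge0$ be an even mollifier on $\mathbb R^{1+n}$ of radius $\varepsilon_n<1/n$. Define
$$\mathcal M_n\nu=G_n^{-1}\,\eta_n*(\chi_n\nu^{(n)}),\qquad \mathcal M_ng=\mathcal M_n(g\mathfrak m).$$
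Then $|\mathcal M_n\nu|\le\mathcal M_n|\nu|\preceq|\nu|$, and the $L^1$ norms are at most $|\nu|(\Omega)$. Set
$$U_n=\mathcal M_nU+(1/n,0),\qquad J_n=\mathcal M_n(\pi_nb\,U),\qquad b_n=\eta_n*(\chi_nE_n\pi_nb),$$
$$e_n=J_n-b_nU_n,\qquad F_n=\mathcal M_n\mu+G_n^{-1}\eta_n*\big(G_n\nabla\chi_n\cdot E_n(\pi_nb\,U)\big).$$
Property 1 follows from $\mathcal DU=\mu$.

Take $\varepsilon_n$ so small that two conditions hold:

- $G_n$ varies by a factor at most $1+1/n$ on balls of radius $\varepsilon_n$ centred in $\operatorname{supp}\chi_n$;
- the operations $g\mapsto\eta_n*g$ and $g\mapsto G_n^{-1}\eta_n*(G_ng)$ change $\chi_nE_ng_0$ by at most $1/n$ in $L^1(\mathfrak m)$, for each $g_0\in\{1,U,f,\pi_nb,\pi_nb\,U\}$.

The first condition gives property 2. The second, with martingale convergence, gives property 3 and $F_n-f-\mathcal M_n\mu^s\to0$ in $L^1$. This proves the first bound in 4.

By (BV), the Euclidean distributional gradient of $E_n\pi_nb$ is $G_n^{-1}(\pi_nDb\,\pi_n)^{(n)}$. Put $\nu=B\,Db-A\mathfrak m$. For large $n$,
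$$B\nabla b_n-A=\eta_n*\big(\chi_nG_n^{-1}(\pi_n\nu\pi_n)^{(n)}\big)+\eta_n*(BE_n\pi_nb\otimes\nabla\chi_n)-\big(1-\eta_n*(\chi_n1_{(0,T)})\big)A.$$
The first term is bounded by $(1+1/n)\mathcal M_n|\nu|$. The others tend to zero in $L^1$. ∎

Given these approximations, we fix $\theta=\theta_n\to0$ so slowly that
$$\|e_n\|_{L^1(\mathfrak m)}/\theta_n\to0.\tag{3.2}$$

## 4. Mollification in the mass coordinate

This section is one-dimensional. Fix $k\in C^\infty(\mathbb R)$, positive on $(-1,1)$ and zero elsewhere, with $\int k=1$. For $0<\kappa<1$ and a function $V$ on $[-1,1]$, put
$$k_\kappa=\kappa^{-1}k(\cdot/\kappa),\qquad K_\kappa V=k_\kappa*(kV).$$
The function $K_\kappa V$ is supported in $I_\kappa=[-1-\kappa,1+\kappa]$.

Given $0<\varepsilon<1$, choose $0\le S\in C_c^\infty((0,\varepsilon))$ with
$$\int_0^1S=1,\qquad\int_0^1|(\tau S)'|\,d\tau\le\varepsilon,\qquad\text{and hence}\quad\int_0^1\tau|S'|\,d\tau\le2.\tag{4.1}$$
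For example, $S(\tau)=(N\tau)^{-1}k(2+N^{-1}\log\tau)$ works for large $N$. Regard $S$ as a function on $\mathbb T=\mathbb R/\mathbb Z$.

For $\mathbf p=(p,q)\in L^1(I_\kappa;\mathbb R^2)$ with $m=\int p>0$, define
$$Q(\zeta)=\frac1m\int_{-1-\kappa}^\zeta p,\qquad W[\mathbf p](\zeta)=\frac1m\int S\big(Q(\zeta)-Q(a)\big)\,q(a)\,da.$$
The map $W$ is smooth with values in $C(I_\kappa)$, and homogeneous of degree zero. Write $dW$ for its differential at $\mathbf p$. Then
$$dW[\mathbf p]=0.\tag{4.2}$$
If $\mathbf r=(r_1,r_2)$ satisfies $\int r_1=0$, and $\Gamma(\zeta)=\int_{-1-\kappa}^\zeta r_1$, then
$$\begin{aligned}dW[\mathbf r](\zeta)={}&\frac1m\int S\big(Q(\zeta)-Q(a)\big)r_2(a)\,da\\&+\frac1{m^2}\int S'\big(Q(\zeta)-Q(a)\big)\big(\Gamma(\zeta)-\Gamma(a)\big)q(a)\,da.\end{aligned}\tag{4.3}$$

**Lemma 6.** *Let $\mathbf p$ be smooth and supported in $I_\kappa$, with $|q|\le p$ and $p>0$ in the interior of $I_\kappa$. Put $w=W[\mathbf p]$.*

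*(i) $|w|\le1$, and $\int p\,|w-v_0|\le\int|q-v_0p|$ for every $v_0\in\mathbb R$.*

*(ii) $\int p\,|dW[\mathbf r]|\le6\|\mathbf r\|_1$ for every $\mathbf r\in L^1(I_\kappa;\mathbb R^2)$.*

*(iii) $\int p\,|dW[g\mathbf p]|\le3\varepsilon m\int|g'|$ for every $g\in C^1(I_\kappa)$.*

*(iv) For smooth $\mathbf j=(j_1,j_2)$ supported in $I_\kappa$,*
$$\int\big|\,p\,dW[\mathbf j']-j_1\,dW[\mathbf p']\,\big|\le\frac{\|S'\|_1}{m}\int|pj_2-qj_1|.$$

*Proof.* The map $Q:I_\kappa\to[0,1]$ is a homeomorphism, and $p\,d\zeta=m\,dQ$. For a function $g$ on $I_\kappa$, let $\hat g=g\circ Q^{-1}$, viewed on $\mathbb T$. Let $\hat v=(q/p)\circ Q^{-1}$, so $|\hat v|\le1$.

(i) This follows from $\hat w=S*\hat v$.

(ii) By (4.2) we may subtract $m^{-1}(\int r_1)\mathbf p$ from $\mathbf r$. This at most doubles its norm, and then (4.3) applies. In $L^1(p\,d\zeta)$, the first term of (4.3) has norm at most $\|r_2\|_1$. The second has norm at most
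$$\int_0^1|S'(\tau)|\int_{\mathbb T}|\hat\Gamma(Q)-\hat\Gamma(Q-\tau)|\,dQ\,d\tau\le\|r_1\|_1\int_0^1\tau|S'|\le2\|r_1\|_1,$$
because $\hat\Gamma$ has total variation $\|r_1\|_1$ on $\mathbb T$.

(iii) By (4.2) we may assume $\int gp=0$. Then $\|\hat g\|_1\le\int|g'|$, and the variation of $\hat g$ on $\mathbb T$ is at most $2\int|g'|$. In the variable $Q$, formula (4.3) reads
$$dW[g\mathbf p]=\int_0^1\hat v(Q-\tau)\Big[(\tau S)'(\tau)\,\hat g(Q-\tau)+S'(\tau)\int_0^\tau\big(\hat g(Q-\tau+a)-\hat g(Q-\tau)\big)da\Big]d\tau.$$
By (4.1) and $\operatorname{supp}S\subset(0,\varepsilon)$, its $L^1(dQ)$ norm is at most
$$\varepsilon\int|g'|+\Big(\int_0^1\tfrac{\tau^2}2|S'|\Big)\,2\int|g'|\le3\varepsilon\int|g'|.$$

(iv) Put $B(\zeta)=m^{-2}\int S'(Q(\zeta)-Q(a))\,q(a)\,da$. Apply (4.3) with $\Gamma=j_1$, and integrate the first term by parts:
$$dW[\mathbf j'](\zeta)=\frac1{m^2}\int S'\big(Q(\zeta)-Q(a)\big)(pj_2-qj_1)(a)\,da+j_1(\zeta)B(\zeta).$$
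In particular $dW[\mathbf p']=pB$. The terms containing $B$ therefore cancel in $p\,dW[\mathbf j']-j_1dW[\mathbf p']$. Integrating the remaining term gives (iv). ∎

The next estimate has an arbitrarily small constant, and needs no uniform lower bound on the density.

**Proposition 7.** *For every $\delta>0$ there are a kernel $S$ as in (4.1) and a finite set $\mathcal K\subset(0,1)$ with the following property. Let $h$ and $V=(V_1,V_2)$ be smooth on $[-1,1]$, with $|V_2|\le V_1$ and $0<V_1\le3$. For $\kappa\in\mathcal K$ put $\mathbf p=K_\kappa V$, $\mathbf j=K_\kappa(hV)$, and*
$$\mathcal E_\kappa(V,h)=\int\Big|\,p\,dW\big[K_\kappa((hV)')\big]-j_1\,dW\big[K_\kappa(V')\big]\Big|\,d\zeta,$$
*where $dW$ is taken at $\mathbf p$. Then*
$$\frac1{\#\mathcal K}\sum_{\kappa\in\mathcal K}\mathcal E_\kappa(V,h)\le\delta\int_{-1}^1|h'|.$$

*Proof.* The expression inside the absolute value is linear in $h$ and vanishes for constant $h$. So we may assume $h(0)=0$ and $\int|h'|=1$. Then $|h|\le1$ and $|j_1|\le p$. Note that $m=\int kV_1\in(0,3]$ does not depend on $\kappa$.

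We have
$$K_\kappa((hV)')=\mathbf j'-k_\kappa*(k'hV),\qquad K_\kappa(V')=\mathbf p'-k_\kappa*(k'V).$$
Hence $\mathcal E_\kappa\le\mathcal F_\kappa+\mathcal G_\kappa(h)+\mathcal G_\kappa(1)$, where
$$\mathcal F_\kappa=\int\big|p\,dW[\mathbf j']-j_1dW[\mathbf p']\big|,\qquad\mathcal G_\kappa(h_0)=\int p\,\big|dW[k_\kappa*(k'h_0V)]\big|.$$

*The terms $\mathcal G_\kappa$.* Let $h_0\in\{h,1\}$ and $\chi\in C_c^\infty((-1,1);[0,1])$. The function $g=\chi h_0k'/k$, extended by zero, satisfies $\int|g'|\le C_\chi$, with a constant depending only on $\chi$ and $k$. Decompose
$$k_\kappa*(k'h_0V)=g\mathbf p+\big[k_\kappa*(gkV)-g\,k_\kappa*(kV)\big]+k_\kappa*\big((1-\chi)k'h_0V\big).$$
The last two terms have $L^1$ norms at most $3\|k\|_\infty C_\chi\kappa$ and $3\int(1-\chi)|k'|$. By Lemma 6(ii) and (iii),
$$\mathcal G_\kappa(h_0)\le C\,C_\chi(\varepsilon+\kappa)+18\int(1-\chi)|k'|.$$
Choose first $\chi$ and then $\varepsilon$ so that this is at most $\delta/4$ for all $\kappa\le\varepsilon$. Now fix $S$.

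*The term $\mathcal F_\kappa$.* We have
$$(pj_2-qj_1)(\zeta)=\iint k_\kappa(\zeta-a)k_\kappa(\zeta-\tilde a)\,(kV_1)(a)\,(kV_2)(\tilde a)\,\big(h(\tilde a)-h(a)\big)\,da\,d\tilde a.$$
Thus $|pj_2-qj_1|\le p^2\omega$, where $\omega(\zeta)=\int_{[\zeta-\kappa,\zeta+\kappa]\cap[-1,1]}|h'|$ has integral $2\kappa$. Also $p\le C\min(1,m/\kappa)$. Lemma 6(iv) gives
$$\mathcal F_\kappa\le C\|S'\|_1\min(\kappa/m,\ m/\kappa).$$
Take $\mathcal K=\{2^{-i}\varepsilon:1\le i\le N\}$. For every $m>0$,
$$\sum_{\kappa\in\mathcal K}\min(\kappa/m,m/\kappa)\le4.$$
So the average of $\mathcal F_\kappa$ is at most $C\|S'\|_1/N$, which is at most $\delta/2$ for large $N$. ∎

## 5. Two estimates for $\sigma=\mathcal D(\rho\beta(v))$

### 5.1 The absolutely continuous part

**Proposition 8.** *The functional $\sigma$ is a finite measure. The density of its absolutely continuous part is bounded by $2|f|$, and equals (1.3) on $\{\rho>0\}$.*

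*Proof.* Let $P$ act on all space variables. Put $V_n=PU_n$ and $c_n=\cos\theta\,Pb_n$. Then $V_n\to U$ and $c_n\to b$ in $L^1$. For $1/n<t<T-1/n$,
$$\partial_tV_n+\operatorname{div}(c_nV_n)=f+\mathbf r_n,\qquad\mathbf r_n=(PF_n-f)+\mathcal C(b_n,U_n)-P\operatorname{div}e_n.$$

Let $A$ be a constant matrix with finitely many nonzero entries, and split
$$\mathcal C(b_n,U_n)=\mathcal C(b_n-Ax,U_n)+\mathcal C(Ax,U_n).$$
The last term tends to zero in $L^1$ by (2.7), since $U_n$ and $PU_n$ both converge to $U$ in $L^2$. The term $P\operatorname{div}e_n$ tends to zero in $L^1$ by (2.2), (2.3) and (3.2). Also $|PF_n-f|\le P|F_n-f|+|Pf-f|$. So (2.6), (3.1) and Lemma 5 give
$$|\mathbf r_n|\preceq|\mu^s|+C|Db-A\mathfrak m|.$$

The function $\Theta(r,u)=r\beta(u/r)$ is one-homogeneous and $C^1$ for $r>0$. On the cone $|u|\le r$ its gradient has $\ell^1$ norm at most $2$. By Euler's identity,
$$\partial_t\Theta(V_n)+\operatorname{div}(c_n\Theta(V_n))=\nabla\Theta(V_n)\cdot(f+\mathbf r_n).$$
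The left side converges to $\sigma$ on $\mathcal T_c$. Along a subsequence, $\nabla\Theta(V_n)$ converges weakly-$*$ in $L^\infty$ to some $Z$, and $Z=\nabla\Theta(U)$ on $\{\rho>0\}$. By (M), $\sigma$ is a finite measure and
$$|\sigma-(Z\cdot f)\mathfrak m|\le2|\mu^s|+C|Db-A\mathfrak m|.$$

Let $\nabla b$ be the density of the absolutely continuous part of $Db$. The absolutely continuous part of the left side has density at most $C|\nabla b-A|$. Letting $A$ range over a countable dense set shows that this density vanishes. ∎

### 5.2 The singular part

For a unit vector $\xi\in H$ let $\Pi_\xi=I-\xi\otimes\xi$.

**Proposition 9.** *For every $\delta\in(0,1)$ there is $L_\delta<\infty$ such that, for every finitely supported unit vector $\xi$,*
$$|\sigma^s|\le C\big(|\mu^s|+\delta\,|D^sb|+L_\delta\,|\Pi_\xi D^sb|\big).$$

*Proof.* The hypotheses are invariant under orthogonal changes of finitely many coordinates. We may therefore assume that $\xi$ is the first basis vector, so $\Pi_\xi=\Pi$, and apply Lemma 5 in these coordinates.

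Take $S$ and $\mathcal K$ from Proposition 7. Put
$$L=L_\delta=(\delta\min\mathcal K)^{-1},\qquad\ell=L\theta.$$
Write $x=(s,y)$ with $s=x_1$, and split fields as $b_n=(b_n^1,b_n^\perp)$. In this proof $P$, $\mathcal N$, $\mathcal C$ and the Gaussian divergence $\operatorname{div}_y$ act **only on $y$**. All identities are for $1/n<t<T-1/n$. With $J_n=b_nU_n+e_n$, Lemma 5 gives
$$\partial_tU_n+\partial_sJ_n^1+\operatorname{div}_yJ_n^\perp=\tilde F_n:=F_n+sJ_n^1.\tag{5.1}$$

**Step 1: the equation in a window.** To each base point $(t,s,y)$ we attach functions of $\zeta\in[-1,1]$. Writing $s_\zeta=s+\ell\zeta$ and suppressing $t,y$, set
$$V(\zeta)=PU_n(s_\zeta),\qquad h(\zeta)=Pb_n^1(s_\zeta),\qquad\Delta(\zeta)=PJ_n^1(s_\zeta)-h(\zeta)V(\zeta).$$
Set also $c=\cos\theta\,Pb_n^\perp(s)$, which does not depend on $\zeta$. A prime denotes $\partial_\zeta$. On $V$, $h$ and $\Delta$ we have $\partial_s=\ell^{-1}\partial_\zeta$.

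Applying $P$ to (5.1) at $s_\zeta$ gives
$$\partial_tV+\partial_s(hV)+\operatorname{div}_y(cV)=R-\ell^{-1}\Delta',$$
where
$$R(\zeta)=P\tilde F_n(s_\zeta)+\mathcal C\big(b_n^\perp(s),U_n(s_\zeta)\big)+P\operatorname{div}_y\Big[\big(b_n^\perp(s)-b_n^\perp(s_\zeta)\big)U_n(s_\zeta)-e_n^\perp(s_\zeta)\Big].$$
Write $b_n^\perp(s)-b_n^\perp(s_\zeta)$ as an integral of $\partial_sb_n^\perp$, and use (2.2) and (2.6). This gives
$$\int_{-1}^1|R|\,d\zeta\le C\Big(\mathcal AP|\tilde F_n|+\mathcal N\nabla_yb_n^\perp+L\,\mathcal A\mathcal N\partial_sb_n^\perp+\theta^{-1}\mathcal A\mathcal Ne_n^\perp\Big).\tag{5.2}$$
The function $\Delta$ equals $P(b_n^1U_n)-Pb_n^1\,PU_n+Pe_n^1$ evaluated at $s_\zeta$. So (2.5) gives
$$\int_{-1}^1|\Delta|\,d\zeta\le C\Big(\theta\,\mathcal AP|\nabla_yb_n^1|+\mathcal AP|e_n^1|\Big).\tag{5.3}$$

Fix $\kappa\in\mathcal K$ and apply $K_\kappa$ in the variable $\zeta$. With $\mathbf p=(p,q)=K_\kappa V$ and $\mathbf j=K_\kappa(hV)$,
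$$\partial_t\mathbf p+\partial_s\mathbf j+\operatorname{div}_y(c\,\mathbf p)=\mathbf r:=K_\kappa R-\ell^{-1}K_\kappa(\Delta').\tag{5.4}$$
Since $K_\kappa(\Delta')=k_\kappa'*(k\Delta)-k_\kappa*(k'\Delta)$, we have
$$\int|\mathbf r|\,d\zeta\le C\int|R|\,d\zeta+\frac C{\kappa\ell}\int|\Delta|\,d\zeta.$$
Now $\theta/(\kappa\ell)\le\delta$ and $L\ge1$. Both $|\nabla_yb_n^\perp|$ and $|\partial_sb_n^\perp|$ are at most $|\Pi\nabla b_n|$. Once $\ell\le1$, we also have $\mathcal AP|\tilde F_n|\le\mathcal AP|F_n|+(1+|s|)\mathcal AP|J_n^1|$. Thus (5.2), (5.3), (3.1), (3.2) and Lemma 5 yield
$$\int|\mathbf r|\,d\zeta\preceq C\nu,\qquad\nu:=|\mu|+(1+|s|)|b|\,\mathfrak m+\delta|Db|+L|\Pi Db|.\tag{5.5}$$

**Step 2: renormalization in the window.** Let $w=W[\mathbf p]$. Define two functions of the base point:
$$\Phi=\int p\,\beta(w)\,d\zeta,\qquad\Psi=\int j_1\,\beta(w)\,d\zeta.$$
For fixed $n$ they are $C^1$ with bounded derivatives, because $\int p\ge1/n$.

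The scalar $\operatorname{div}_yc$ does not depend on $\zeta$. By (4.2), therefore, $dW[(\operatorname{div}_yc)\,\mathbf p]=0$. Together with (5.4) this gives
$$\partial_tw+c\cdot\nabla_yw=dW[\mathbf r]-\ell^{-1}dW\big[K_\kappa((hV)')\big],\qquad\partial_sw=\ell^{-1}dW\big[K_\kappa(V')\big].$$
By the first component of (5.4),
$$\partial_t\Phi+\partial_s\Psi+\operatorname{div}_y(c\Phi)=\int\Big(r_1\beta(w)+\beta'(w)\big[p\,(\partial_tw+c\cdot\nabla_yw)+j_1\partial_sw\big]\Big)d\zeta.$$
Let $\sigma_{n,\kappa}=\partial_t\Phi+\operatorname{div}(\Psi,c\Phi)$, with the full Gaussian divergence in $(s,y)$. Lemma 6(ii) gives
$$|\sigma_{n,\kappa}|\le7\int|\mathbf r|\,d\zeta+\ell^{-1}\mathcal E_\kappa(V,h)+|s\Psi|.\tag{5.6}$$
By Proposition 7 and (3.1),
$$\frac1{\#\mathcal K}\sum_\kappa\ell^{-1}\mathcal E_\kappa(V,h)\le\frac\delta\ell\int_{-1}^1|h'|\le2\delta\,\mathcal AP|\partial_sb_n^1|\preceq2\delta|Db|.\tag{5.7}$$

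**Step 3: the limit.** Below, $U,\rho,v,b$ are evaluated at the base point. Put
$$\alpha_n=\int k\,|V-U|\,d\zeta,\qquad\tilde\alpha_n=\int k\,|h-b^1|\,d\zeta.$$
Both tend to zero in $L^1(\mathfrak m)$ on every set $\{|s|\le N\}$. This follows from $PU_n\to U$, $Pb_n\to b$, and continuity of translations in $s$.

We have $|\int p-\rho|\le\alpha_n$. By Lemma 6(i),
$$\int p\,|w-v|\le\int k\,|V_2-vV_1|\le2\alpha_n.$$
Hence $|\Phi-\rho\beta(v)|\le3\alpha_n$. Also $|\Phi|\le3$ and
$$|\Psi-b^1\Phi|\le\int|j_1-b^1p|\le3\tilde\alpha_n.$$
Finally $c\to b^\perp$ in $L^1$. It follows that $\Phi\to\rho\beta(v)$ and $(\Psi,c\Phi)\to b\,\rho\beta(v)$ in $L^1$ on those sets. Therefore $|s\Psi|\preceq|s||b|\mathfrak m$, and
$$\int\varphi\,\sigma_{n,\kappa}\,d\mathfrak m\to\int\varphi\,d\sigma\qquad\text{for every }\kappa\in\mathcal K,\ \varphi\in\mathcal T_c.$$

Average over $\kappa$ and use (5.5)–(5.7). We obtain $|\int\varphi\,d\sigma|\le C\int|\varphi|\,d\nu$, so $|\sigma|\le C\nu$ by (M). Taking singular parts finishes the proof. ∎

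## 6. Proof of Theorem 1

Alberti's theorem [Al] states that for $a\in BV_{\rm loc}(\mathbb R^n;\mathbb R^n)$, the matrix $dDa/d|Da|$ has rank one $|D^sa|$-almost everywhere. It passes to Wiener space by slicing.

**Lemma 10.** *Under (BV), $M=dDb/d|Db|$ has rank one $|D^sb|$-almost everywhere.*

*Proof.* Fix $n$, write $x=(\bar x,y)$ with $\bar x\in\mathbb R^n$, and let $\nu=\pi_nDb\,\pi_n$. Let $\lambda_0=dt\,d\gamma(y)$. Let $\lambda_1$ be the part of the $(t,y)$-marginal of $|\nu|$ that is singular to $\lambda_0$.

Disintegrating $|\nu|$ and multiplying by the polar density of $\nu$ gives
$$\nu=\int\nu_{t,y}\,d(\lambda_0+\lambda_1),\qquad|\nu|=\int|\nu_{t,y}|\,d(\lambda_0+\lambda_1),$$
where the slices have the same polar density as $\nu$.

Test (BV) with products $\varphi_1(\bar x)\varphi_2(t,y)$, with $\varphi_1$ in a countable dense family. The right side of (BV) is absolutely continuous with respect to $\lambda_0$, so $\nu_{t,y}=0$ for $\lambda_1$-a.e. $(t,y)$. For $\lambda_0$-a.e. $(t,y)$, the same identity shows that $\pi_nb(t,\cdot,y)\in BV_{\rm loc}(\mathbb R^n;\mathbb R^n)$, with Euclidean derivative $G_n^{-1}\nu_{t,y}$.

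Let $N_0$ be an $\mathfrak m$-null Borel set carrying $D^sb$, and put
$$E=N_0\cap\{\operatorname{rank}\pi_nM\pi_n\ge2\}.$$
For $\lambda_0$-a.e. $(t,y)$ the slice $E_{t,y}$ is Lebesgue-null, so Alberti's theorem gives $|\nu_{t,y}|(E_{t,y})=0$. Thus $|\nu|(E)=0$. Since $|\nu|=|\pi_nM\pi_n|\,|Db|$, we get $|Db|(E)=0$.

As $n$ is arbitrary, all $2\times2$ minors of $M$ vanish $|D^sb|$-a.e. Since $|M|=1$, its rank is one. ∎

*Proof of Theorem 1.* By Proposition 8, it remains to show $|\sigma^s|\le C|\mu^s|$. Let $\lambda=|\sigma^s|+|\mu^s|+|D^sb|$ and $M_\lambda=dD^sb/d\lambda$. Fix a countable dense set of finitely supported unit vectors $\xi$.

By Proposition 9, at $\lambda$-a.e. point we have, for all these $\xi$ and all rational $\delta\in(0,1)$,
$$\frac{d|\sigma^s|}{d\lambda}\le C\Big(\frac{d|\mu^s|}{d\lambda}+\delta|M_\lambda|+L_\delta|\Pi_\xi M_\lambda|\Big).$$
By Lemma 10, $M_\lambda$ has rank at most one, so $\inf_\xi|\Pi_\xi M_\lambda|=0$. The constant $L_\delta$ does not depend on $\xi$. Take the infimum over $\xi$, and then let $\delta\to0$. ∎

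## 7. Uniqueness and flows

*Proof of Theorem 2.* Let $u=u^1-u^2$. In case (a) put $\rho=u^1+u^2$. In case (b) multiply the given $\rho$ by a large constant. In both cases $|u|\le\rho$ and $\mathcal D\rho=f_1\mathfrak m$, with $f_1=0$ a.e. on $\{\rho=0\}$. By weak continuity, $|u_0|\le\rho_0$.

Extend to $t\in(-1,0)$ by $b=0$, $u=u_0$ and $\rho=\rho_0$. Then (BV) and both equations hold on $(-1,T)$. Apply Theorem 1 with $v=u/\rho$ (zero where $\rho=0$) and $\beta(v)=\sqrt{\varepsilon^2+v^2}$. Since $|\beta-v\beta'|\le\varepsilon$, we get
$$|\mathcal D(\rho\beta(v))|\le\varepsilon|f_1|\,\mathfrak m.$$
Letting $\varepsilon\to0$ gives $\mathcal D|u|=0$ on $(-1,T)\times X$. Now test with functions of $t$ alone. ∎

The passage to flows follows the scheme of [A, AF]. We use the superposition principle in $\mathbb R^{\mathbb N}$ [AT, Theorem 7.1]:

> Let $(\nu_t)$ be a weakly continuous curve of probability measures solving the continuity equation against cylindrical test functions, for a Borel field with components in $L^1(\nu_t\,dt)$. Then the $\nu_t$ are the time marginals of a probability measure on $C([0,T];\mathbb R^{\mathbb N})$ concentrated on coordinatewise integral curves.

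*Proof of Theorem 3.* Call a probability measure $\mathbb P$ on $C([0,T];X)$ a *plan* if it is concentrated on integral curves of $b$, has initial marginal $\bar\rho\gamma$, and has all time marginals bounded by a fixed multiple of $\gamma$. For a plan, $\int_0^T|b_t(\omega_t)|_H\,dt<\infty$ almost surely, so the integral equation holds in $H$.

(a) Let $\mathbb P$ be a plan. For each Borel function $0\le g\le1$ on path space, the marginals of $g\mathbb P$ give a nonnegative bounded solution.

Fix $t_0$ and a Borel set $E\subset X$. Let
$$g(\omega)=1_E(\omega_{t_0}),\qquad\bar g(x)=\mathbb P(\omega_{t_0}\in E\mid\omega_0=x).$$
The measures $g\mathbb P$ and $\bar g(\omega_0)\mathbb P$ have the same initial marginal. By Theorem 2(a) and weak continuity, they have the same marginal at $t_0$. Evaluating it on $X\setminus E$ gives
$$0=\int\bar g(\omega_0)(1-g)\,d\mathbb P=\int\bar g(1-\bar g)\,\bar\rho\,d\gamma.$$
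So $\bar g\in\{0,1\}$ almost everywhere. Using rational $t_0$ and a countable base of sets $E$, we see that $\omega$ is almost surely a function of $\omega_0$. Thus every plan is the law of a regular flow.

The average of two plans is a plan, so there is at most one plan and at most one regular flow. The superposition principle produces a plan from any nonnegative bounded solution with datum $\bar\rho$. Conversely, the marginals of a regular flow give such a solution.

(b) Let $\mathbb P_n$ be the law of $Y^n$ and $\Lambda$ the common compression constant. We have
$$\iint|\dot\omega_t|_H\,1_{\{|\dot\omega_t|_H>N\}}\,dt\,d\mathbb P_n\le\Lambda\int_{\{|b_n|>N\}}|b_n|\,d\mathfrak m,$$
which tends to zero as $N\to\infty$, uniformly in $n$. The initial law is fixed. Hence each coordinate process is tight, and so is $(\mathbb P_n)$.

Let $\tilde b$ be a bounded continuous cylindrical field with finitely many components. For each $i$ and $t$,
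$$\int1\wedge\Big|\omega_t^i-\omega_0^i-\int_0^t\tilde b^i_\tau(\omega_\tau)\,d\tau\Big|\,d\mathbb P_n\le\Lambda\|b_n-\tilde b\|_1.$$
Any limit point of $(\mathbb P_n)$ has marginals at most $\Lambda\gamma$. Passing to the limit and then letting $\tilde b\to b$ in $L^1$ shows that it is a plan. By (a), the regular flow $Y$ exists and $\mathbb P_n$ converges to its law.

Let $\mathsf d$ be a bounded metric for the topology of path space. For every continuous $\tilde Y:X\to C([0,T];X)$,
$$\int\mathsf d(Y^n,\tilde Y)\,\bar\rho\,d\gamma=\int\mathsf d(\omega,\tilde Y(\omega_0))\,d\mathbb P_n\to\int\mathsf d(Y,\tilde Y)\,\bar\rho\,d\gamma.$$
Continuous maps approximate $Y$ in probability, so $Y^n\to Y$ in probability. Finally,
$$\int\sup_t|Y_t^n-Y_t|_H\,\bar\rho\,d\gamma\le\Lambda\|b_n-\tilde b\|_1+\Lambda\|b-\tilde b\|_1+\iint|\tilde b_t(Y_t^n)-\tilde b_t(Y_t)|_H\,\bar\rho\,d\gamma\,dt.$$
Let $n\to\infty$ and then $\tilde b\to b$. ∎

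## 8. Examples

**Signed solutions need a hypothesis.** This is the Gaussian form of a standard example, recalled in [ABRV, Example 1.1]. Let $b=(\operatorname{sign}x_1,0,0,\dots)$, which satisfies (BV). Then
$$u=\operatorname{sign}(x_1)\,1_{\{|x_1|<t\}}\,e^{x_1^2/2}$$
is a nonzero bounded solution with $u_0=0$. So Theorem 2 fails if both (a) and (b) are dropped.

**Singular divergence.** Let $b=(\chi(x_1)(1+1_{\{x_1>0\}}),0,0,\dots)$, with $\chi\in C_c^\infty(\mathbb R)$ and $\chi(0)=1$. Halving the coordinate on the positive half-line turns the first component into a Lipschitz field. The flow in $x_1$ is therefore bi-Lipschitz and equals the identity outside a compact interval. So $b$ is nearly incompressible, while $\operatorname{div}b$ has a nonzero singular part on $\{x_1=0\}$.

**Divergence that is not a measure.**

**Proposition 11.** *There is a nearly incompressible field $b\in L^\infty((0,T);W^{1,1}(X,\gamma;H))$ such that, for a.e. $t$, $\operatorname{div}b_t$ is not a finite measure.*

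*Proof.* Kirchheim and Kristensen [KK] proved that a finite, positively one-homogeneous, rank-one convex function on $\mathbb R^{d\times d}$ is convex at $0$; that is, it lies above a linear function. We use this as in their proof of Ornstein's non-inequality.

Suppose $\int|\operatorname{tr}\nabla a|\,dx\le c\int|\nabla a|\,dx$ for all $a\in C_c^\infty(\mathbb R^d;\mathbb R^d)$. Then the quasiconvex envelope of the Lipschitz function $M\mapsto c|M|-|\operatorname{tr}M|$ vanishes at $0$. It is finite, even, one-homogeneous and rank-one convex. By the quoted theorem and evenness, it is nonnegative. Taking $M=I$ gives $c\ge\sqrt d$.

Concentrate fields near the origin by replacing $a$ with $a(\cdot/r)$, $r\to0$. The Gaussian weight becomes asymptotically constant on the support, and the zeroth-order terms become negligible. After normalization we obtain dimensions $d_i$ and fields $a_i\in C_c^\infty(\mathbb R^{d_i};\mathbb R^{d_i})$, $i\ge1$, with
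$$\|a_i\|_{L^1(\gamma)}+\|\nabla a_i\|_{L^1(\gamma)}\le2^{-i},\qquad\|\operatorname{div}a_i\|_{L^1(\gamma)}\ge i.$$
Place them on disjoint blocks of coordinates. Let $\phi_i(t)=\operatorname{dist}(t,\tau_i\mathbb Z)$ and put
$$b_t=\sum_i\phi_i'(t)\,a_i.$$

Let $\rho_t^i$ be the density of the image of $\gamma$ under the flow of $a_i$ at time $\phi_i(t)$. If $\tau_i$ is small enough, then $|\log\rho^i|\le2^{-i}$. The product $\rho=\prod_i\rho^i$ is a bounded solution with $e^{-1}\le\rho\le e$.

For a.e. $t$, the functional $\operatorname{div}b_t$ acts on functions of the $i$-th block as $\pm\operatorname{div}a_i$. If it were a measure, its total variation would be at least $i$ for every $i$. ∎

This also gives a negative answer to the question, mentioned in [T, §3.2], of whether every $W^{1,1}$ field on Wiener space has integrable divergence. Theorems 1–3 apply to the last two examples, which do not satisfy the hypotheses of the uniqueness theorems in [AF, AT, T].

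## References

[Al] G. Alberti, Rank one property for derivatives of functions with bounded variation, *Proc. Roy. Soc. Edinburgh Sect. A* 123 (1993), 239–274.

[A] L. Ambrosio, Transport equation and Cauchy problem for BV vector fields, *Invent. Math.* 158 (2004), 227–260.

[ABRV] L. Ambrosio, S. Bianchini, F. Renzi, F. Vitillaro, Non-branching properties of Regular Lagrangian Flows and well posedness of the continuity equation in the class of nonnegative solutions, arXiv:2610.17129 (2026).

[ABD] L. Ambrosio, F. Bouchut, C. De Lellis, Well-posedness for a class of hyperbolic systems of conservation laws in several space dimensions, *Comm. Partial Differential Equations* 29 (2004), 1635–1651.

[ADM] L. Ambrosio, C. De Lellis, J. Malý, On the chain rule for the divergence of BV-like vector fields: applications, partial results, open problems, *Contemp. Math.* 446 (2007), 31–67.

[AF] L. Ambrosio, A. Figalli, On flows associated to Sobolev vector fields in Wiener spaces: an approach à la DiPerna–Lions, *J. Funct. Anal.* 256 (2009), 179–214.

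[AT] L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, *Anal. PDE* 7 (2014), 1179–1234.

[BB] S. Bianchini, P. Bonicatto, A uniqueness result for the decomposition of vector fields in $\mathbb R^d$, *Invent. Math.* 220 (2020), 255–393.

[Bo] F. Bouchut, Renormalized solutions to the Vlasov equation with coefficients of bounded variation, *Arch. Ration. Mech. Anal.* 157 (2001), 75–90.

[Br] A. Bressan, An ill posed Cauchy problem for a hyperbolic system in two space dimensions, *Rend. Sem. Mat. Univ. Padova* 110 (2003), 103–117.

[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

[KK] B. Kirchheim, J. Kristensen, On rank one convex functions that are homogeneous of degree one, *Arch. Ration. Mech. Anal.* 221 (2016), 527–558.

[P] G. Pisier, Probabilistic methods in the geometry of Banach spaces, in *Probability and Analysis*, Lecture Notes in Math. 1206, Springer, 1986, 167–241.

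[T] D. Trevisan, Lagrangian flows driven by BV fields in Wiener spaces, *Probab. Theory Related Fields* 163 (2015), 123–147; arXiv:1310.5655. Section numbers refer to the arXiv version.
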